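\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity estimates by the maximum principle]{Convexity Estimates in High Codimension by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lynch and Nguyen showed that compact, quadratically pinched solutions of mean curvature flow in $\mathbb{R}^{n+k}$ are asymptotically convex in the direction of the mean curvature vector. We give a short proof of their theorem by one application of the weak maximum principle. The test function contains a small gradient term, whose evolution lets us use the commutator identity for the second fundamental form pointwise. No integral estimates or blow-up limits are needed, and no codimension estimate or gradient estimate is assumed.
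\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed $n$-manifold and let $F:M\times[0,T)\to\mathbb{R}^{n+k}$ be a smooth solution of mean curvature flow,
\[\partial_tF=H.\]
We write $M_t:=F(M,t)$ and denote the second fundamental form by $A$. For mean convex hypersurfaces, the analysis of singularities rests on the convexity estimate of Huisken--Sinestrari \cite{HS99} and White \cite{White}. In higher codimension the role of mean convexity is taken by the quadratic pinching condition
\begin{equation}\label{eq:pinching}
|A|^2-c|H|^2+a\le 0,\qquad a>0,
\end{equation}
which Andrews--Baker \cite{AB} showed to be preserved when $c\le\frac{4}{3n}$. It forces $H\neq0$, so we may decompose
\[A=h\nu_1+\hat A,\qquad \nu_1:=\frac{H}{|H|},\qquad h:=\langle A,\nu_1\rangle.\]
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $h$, put $\lambda_-:=\max\{-\lambda_1,0\}$, and set
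\[c_n:=\min\Big\{\frac{4}{3n},\frac{3(n+1)}{2n(n+2)}\Big\}.\]
The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Lynch--Nguyen \cite{LN}]\label{thm:convex}
Suppose that $n\ge5$ and that $M_0$ satisfies \eqref{eq:pinching} with $c<c_n$. For every $\varepsilon>0$ there is a constant $C_\varepsilon=C_\varepsilon(n,\varepsilon,M_0)$ such that
\[\lambda_1\ge-\varepsilon|H|-C_\varepsilon\qquad\text{on }M\times[0,T).\]
\end{theorem}

We obtain it from an estimate which controls $\lambda_-$ and $\hat A$ together.

\begin{theorem}\label{thm:joint}
Under the same hypotheses there are constants $\gamma=\gamma(n,c)\in(0,1)$ and $K=K(n,c,M_0)$ such that, for every $\varepsilon\in(0,1]$,
\[\lambda_-^2+|\hat A|^2\le\varepsilon|H|^2+K|H|^{2-2\gamma\varepsilon^2}\qquad\text{on }M\times[0,T).\]
\end{theorem}

Two routes to Theorem \ref{thm:convex} are described in \cite{LN}. Both start from Naff's codimension (or planarity) estimate $|\hat A|\le C|H|^{1-\sigma}$ \cite{Naff}. The first continues with a Poincar\'e inequality, $L^p$-estimates, the Michael--Simon inequality and Stampacchia iteration, following Huisken \cite{Huisken}. The second, sketched there in a remark, uses the derivative estimates of Nguyen \cite{Nguyen} to extract a blow-up limit and then applies the strong maximum principle. Later convexity results use the same two methods: see Lee--Naff--Zhu \cite{LNZ} and Cheng \cite{Cheng} for integral arguments, and Ruatta \cite{Ruatta} and Chow \cite{Chow} for compactness arguments.

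These methods are needed because the reaction term $|h|^2h$ in the evolution of $h$ does not improve the ratio $\lambda_1/|H|$, and the favourable gradient terms may vanish at the point under consideration. We get around this by adding to the test function a small multiple of
\[Q:=\frac{3|\nabla\mathring A|^2}{2W},\qquad W:=c_n|H|^2-|A|^2,\]
where $\mathring A$ is the traceless part of $A$. The evolution of $Q$ contains a negative multiple of $|\nabla^2\mathring A|^2/W$. Commuting two derivatives of $A$ shows that, up to an error involving $\hat A$, the tensor $\nabla^2\mathring A$ is at least of size $\lambda_-|H|^2$. This supplies the missing strictly negative term, and the weak maximum principle finishes the proof.

We have not found this use of $Q$ in the literature, but the other ingredients have clear sources. Quotients of $|\nabla A|^2$ by pinching functions appear in the gradient estimates of Huisken--Sinestrari \cite{HS09} and Nguyen \cite{Nguyen}. Gaining dissipation from a small higher-order term and a commutator is in the spirit of hypocoercivity \cite{Villani}. The commutator identity is the one behind the Poincar\'e inequalities of \cite{Huisken,LN}, and the idea of correcting $\lambda_1$ by a large multiple of $|\hat A|^2$ is from \cite{LN}. Lemma \ref{lem:hatA} is a form of Naff's differential inequality \cite{Naff}. We prove it in full, using his splitting of $\nabla A$ and a shorter estimate for the gradient terms. Our treatment of the reaction terms goes back to \cite{AB} and is essentially that of Lynch \cite{Lynch}, who extended the codimension estimate to all $c\le\frac4{3n}$ in dimensions five and six.

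Section \ref{sec:evolution} derives the differential inequalities for $W$, $|\hat A|^2$ and $\lambda_-^2$. Section \ref{sec:commutator} treats the commutator and the function $Q$. In Section \ref{sec:max} we apply the maximum principle and prove both theorems.

\section{Evolution equations}\label{sec:evolution}

From now on $F$ is as in Theorem \ref{thm:convex}. We write $\Box:=\nabla_{\partial_t}-\Delta$, where $\nabla_{\partial_t}$ is the metric-compatible time derivative of \cite{AB}. On functions, $\Box=\partial_t-\Delta$. We work in orthonormal frames $\{e_i\}$ and $\{\nu_\alpha\}$ with $\nu_1=H/|H|$ and regard the components $A_\alpha$ as symmetric matrices. Thus $A_1=h$, and $A_\alpha$ is traceless for $\alpha\ge2$.

Besides the Gauss, Codazzi and Ricci equations, we use only three facts, all from \cite{AB}. The first is that pinching is preserved, so that $|A|^2<c|H|^2$ on $M\times[0,T)$. The other two are the evolution equations
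\begin{align}
(\Box A)_\alpha&=\sum_\beta\Big(\langle A_\alpha,A_\beta\rangle A_\beta+[A_\beta,[A_\beta,A_\alpha]]\Big),\label{eq:A}\\
\Box\nabla A&=A*A*\nabla A,\label{eq:gradA}
\end{align}
where $*$ denotes a universal linear combination of contractions. The trace of \eqref{eq:A} is
\begin{equation}\label{eq:H}
\Box H=|H|\sum_\alpha\langle h,A_\alpha\rangle\nu_\alpha.
\end{equation}
The letter $C$ stands for positive constants depending only on $n$ and $c$.

\subsection{The pinching function}
Pinching implies $c>\frac1n$. Set
\[\kappa:=c_n-\frac1n,\qquad\delta:=\frac{c_n-c}{6\kappa}\in\Big(0,\frac16\Big).\]
Then
\begin{equation}\label{eq:W}
W=\kappa|H|^2-|\mathring h|^2-|\hat A|^2,\qquad 6\delta\kappa|H|^2\le W\le\kappa|H|^2,
\end{equation}
so $W$, $|H|^2$, $|h|^2$ and $|A|^2$ are all comparable. The two bounds in the definition of $c_n$ say that
\[3\kappa\le\frac1n,\qquad 4\kappa\le\frac{3}{n+2}-\frac1n.\]
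The first of these controls the reaction terms, through the inequality
\begin{equation}\label{eq:hbig}
|h|^2\ge|\mathring h|^2+3\kappa|H|^2\ge4|\mathring h|^2+3|\hat A|^2.
\end{equation}

The second controls the gradient terms. Write $\nabla A=X\nu_1+Y$ with $Y$ orthogonal to $\nu_1$. By the Codazzi equations $X$ and $Y$ are totally symmetric, and their traces are $\nabla|H|$ and $|H|\nabla\nu_1$. A totally symmetric $3$-tensor $Z$ with trace $v$ satisfies Huisken's inequality $|Z|^2\ge\frac3{n+2}|v|^2$, as one sees by applying Cauchy--Schwarz to $Z$ and $v_ig_{jl}+v_jg_{li}+v_lg_{ij}$. Hence the parts $\mathring X$, $\mathring Y$ which are traceless in the last two indices satisfy
\begin{equation}\label{eq:kato}
|\mathring X|^2\ge4\kappa\big|\nabla|H|\big|^2,\qquad|\mathring Y|^2\ge4\kappa|H|^2|\nabla\nu_1|^2.
\end{equation}
Since $|\nabla\mathring A|^2=|\mathring X|^2+|\mathring Y|^2$, it follows that
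\begin{equation}\label{eq:kato2}
|\nabla\mathring A|^2\ge4\kappa|\nabla H|^2,\qquad|\nabla A|^2\le CWQ.
\end{equation}

\begin{lemma}\label{lem:W}
We have $\Box W\ge(2|h|^2+Q)W$.
\end{lemma}

\begin{proof}
For symmetric matrices $B$, $D$ let $\Phi(B,D):=\langle B,D\rangle^2+|[B,D]|^2$. Diagonalising $B$, with eigenvalues $b_i$, we find
\[\Phi(B,D)=\Big(\sum_ib_iD_{ii}\Big)^2+\sum_{i\ne j}(b_i-b_j)^2D_{ij}^2\le2|B|^2|D|^2.\]
For $\alpha\ge2$ we have $\Phi(h,A_\alpha)=\Phi(\mathring h,A_\alpha)$, and therefore
\begin{equation}\label{eq:R}
R_1:=\sum_{\alpha\ge2}\Phi(h,A_\alpha)\le2|\mathring h|^2|\hat A|^2,\qquad
R_2:=\sum_{\alpha,\beta\ge2}\Phi(A_\alpha,A_\beta)\le2|\hat A|^4.
\end{equation}
Equations \eqref{eq:A} and \eqref{eq:H} give
\begin{equation}\label{eq:norms}
\tfrac12\Box|A|^2=|h|^4+2R_1+R_2-|\nabla A|^2,\qquad\tfrac12\Box|H|^2=|h|^2|H|^2-|\nabla H|^2,
\end{equation}
so
\[\tfrac12\Box W=|h|^2W+\big(|h|^2|\hat A|^2-2R_1-R_2\big)+\big(|\nabla\mathring A|^2-\kappa|\nabla H|^2\big).\]
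The first bracket is nonnegative by \eqref{eq:hbig} and \eqref{eq:R}. By \eqref{eq:kato2} the second is at least $\frac34|\nabla\mathring A|^2=\frac12QW$.
\end{proof}

\subsection{The evolution of $h$}
Insert $H=|H|\nu_1$ into \eqref{eq:H} and take the part orthogonal to $\nu_1$. Together with $\langle\Box\nu_1,\nu_1\rangle=|\nabla\nu_1|^2$ this gives
\[\Box\nu_1=\sum_{\alpha\ge2}\langle h,A_\alpha\rangle\nu_\alpha+2\nabla_l\log|H|\,\nabla_l\nu_1+|\nabla\nu_1|^2\nu_1.\]
Let $P_{lij}:=\langle\nabla_l\nu_1,\hat A_{ij}\rangle$. The product rule applied to $h=\langle A,\nu_1\rangle$ yields $\nabla h=X+P$ and
\begin{equation}\label{eq:h}
\Box h_{ij}=|h|^2h_{ij}+E_{ij}+|\nabla\nu_1|^2h_{ij}+2\nabla_l\log|H|\,P_{lij}-2\langle Y_{lij},\nabla_l\nu_1\rangle,
\end{equation}
where
\[E:=\sum_{\alpha\ge2}\Big(2\langle h,A_\alpha\rangle A_\alpha+[A_\alpha,[A_\alpha,h]]\Big).\]
Each of the last three terms in \eqref{eq:h} is bounded by $C|\nabla\nu_1||\nabla A|$. So by \eqref{eq:kato} and \eqref{eq:kato2},
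\begin{equation}\label{eq:hrough}
\big|\Box h-|h|^2h\big|\le C|H||\hat A|^2+C|\mathring Y|Q^{1/2}.
\end{equation}

\subsection{The evolution of $|\hat A|^2$}

\begin{lemma}\label{lem:hatA}
We have
\[\Box|\hat A|^2\le\Big(\frac43|h|^2+(1-\delta)Q\Big)|\hat A|^2-9\delta^2|\mathring Y|^2.\]
\end{lemma}

\begin{proof}
Since $|\hat A|^2=|A|^2-|h|^2$, equations \eqref{eq:norms} and \eqref{eq:h} give
\[\tfrac12\Box|\hat A|^2=\tfrac12\Box|A|^2-\langle h,\Box h\rangle+|X+P|^2=2R_1+R_2-\langle h,E\rangle+G,\]
where
\[G:=-|Y-\nabla\nu_1\otimes h|^2+|P|^2+2\big\langle X-\nabla\log|H|\otimes h,P\big\rangle.\]
We have $\langle h,E\rangle\ge R_1$. By \eqref{eq:R} and \eqref{eq:hbig}, the reaction terms are therefore at most
\[R_1+R_2\le2\big(|\mathring h|^2+|\hat A|^2\big)|\hat A|^2\le\tfrac23|h|^2|\hat A|^2.\]

In the two differences appearing in $G$ the trace parts cancel, so we may replace $X$, $Y$, $h$ there by $\mathring X$, $\mathring Y$, $\mathring h$. Put
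\[x:=\frac{|\mathring h|}{\sqrt\kappa|H|},\qquad y:=\frac{|\hat A|}{\sqrt\kappa|H|},\qquad z:=\frac{W}{\kappa|H|^2}=1-x^2-y^2\ge6\delta.\]
By \eqref{eq:kato},
\[|\nabla\nu_1||\mathring h|\le\tfrac x2|\mathring Y|,\qquad\big|\nabla\log|H|\big||\mathring h|\le\tfrac x2|\mathring X|,\qquad|P|\le\tfrac y2|\mathring Y|,\]
and the triangle inequality gives
\[G\le-\Big(\big(1-\tfrac x2\big)^2-\tfrac{y^2}4\Big)|\mathring Y|^2+\big(1+\tfrac x2\big)y|\mathring X||\mathring Y|.\]
Now
\[\big(1-\tfrac x2\big)^2-\tfrac{y^2}4=\tfrac34z+\big(x-\tfrac12\big)^2+\tfrac{y^2}2\ge\tfrac34z.\]
Also $x\le\sqrt{1-6\delta}\le1-3\delta$, so $1+\frac x2\le\frac32(1-\delta)$. Consequently
\begin{align*}
G&\le-\tfrac34\delta z|\mathring Y|^2+\tfrac34(1-\delta)\big(2y|\mathring X||\mathring Y|-z|\mathring Y|^2\big)\\
&\le-\tfrac92\delta^2|\mathring Y|^2+\tfrac34(1-\delta)\frac{y^2}{z}|\mathring X|^2.
\end{align*}
As $y^2/z=|\hat A|^2/W$, the last term is at most $\frac12(1-\delta)Q|\hat A|^2$.
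\end{proof}

\subsection{Combining $\lambda_-$ with $\hat A$}
For a continuous function $f$, we say that $\Box f\le b$ holds at a point \emph{in the barrier sense} if there is a smooth function $\tilde f\le f$, defined near that point, such that $\tilde f=f$ and $\Box\tilde f\le b$ at the point.

\begin{lemma}\label{lem:u}
There is a constant $\Lambda=\Lambda(n,c)\ge1$ such that $u:=\lambda_-^2+\Lambda|\hat A|^2$ satisfies
\[\Box u\le\big(2|h|^2+(1-\delta)Q\big)u-|H|^2|\hat A|^2\]
on $M\times(0,T)$ in the barrier sense.
\end{lemma}

\begin{proof}
We claim that, in the barrier sense,
\begin{equation}\label{eq:lambda}
\Box\lambda_-^2\le\big(2|h|^2+\tfrac12Q\big)\lambda_-^2+C\big(|H|^2|\hat A|^2+|\mathring Y|^2\big).
\end{equation}
Where $\lambda_1\ge0$, the zero function is a barrier. Suppose $\lambda_1<0$ at $(p_0,t_0)$ and let $e$ be a corresponding unit eigenvector. Extend $e$ by parallel transport, first along radial geodesics at time $t_0$ and then in time, and set $\psi:=h(e,e)$. Near $(p_0,t_0)$ we have $\lambda_1\le\psi<0$, so $\psi^2\le\lambda_-^2$, with equality at $(p_0,t_0)$. At that point $\nabla e$, $\Delta e$ and $\nabla_{\partial_t}e$ vanish, so \eqref{eq:hrough} gives
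\[\Box\psi^2\le2\psi\,(\Box h)(e,e)\le2|h|^2\lambda_-^2+C|H|^2|\hat A|^2+C\lambda_-|\mathring Y|Q^{1/2}.\]
Young's inequality now gives \eqref{eq:lambda}.

Add $\Lambda$ times the inequality of Lemma \ref{lem:hatA} to \eqref{eq:lambda}. Using $\frac12\le1-\delta$ and $|h|^2\ge\frac1n|H|^2$ we obtain
\[\Box u\le\big(2|h|^2+(1-\delta)Q\big)u+\Big(C-\frac{2\Lambda}{3n}\Big)|H|^2|\hat A|^2+(C-9\delta^2\Lambda)|\mathring Y|^2,\]
and it suffices to take $\Lambda$ large.
\end{proof}

\section{A commutator inequality}\label{sec:commutator}

The next estimate is pointwise and takes the place of the Poincar\'e inequality.

\begin{lemma}\label{lem:commutator}
We have $u^2\le C\big(W^{-1}|\nabla^2\mathring A|^2+|H|^2|\hat A|^2\big)$.
\end{lemma}

\begin{proof}
Choose the frame $\{e_i\}$ so that $h_{ij}=\lambda_i\delta_{ij}$ at the given point. Since $g_{1n}=0$,
\[(\nabla_1\nabla_n-\nabla_n\nabla_1)\mathring A_{1n}=R^\perp(e_1,e_n)A_{1n}-A\big(R(e_1,e_n)e_1,e_n\big)-A\big(e_1,R(e_1,e_n)e_n\big).\]
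By the Gauss and Ricci equations the right-hand side is a cubic polynomial in $A$. Replacing $A$ by $h\nu_1$ changes it by at most $C|H|^2|\hat A|$. After this replacement we have $R^\perp=0$, $R(e_1,e_n)e_1=-\lambda_1\lambda_ne_n$ and $R(e_1,e_n)e_n=\lambda_1\lambda_ne_1$. Hence
\[|\lambda_1\lambda_n(\lambda_n-\lambda_1)|\le2|\nabla^2\mathring A|+C|H|^2|\hat A|.\]
If $\lambda_1<0$ then $\lambda_n-\lambda_1\ge\lambda_n\ge\frac1n|H|$. So in every case
\[\lambda_-|H|^2\le C\big(|\nabla^2\mathring A|+|H|^2|\hat A|\big).\]
Square this, divide by $|H|^2$, and use $u^2\le C|H|^2(\lambda_-^2+|\hat A|^2)$.
\end{proof}

The second derivatives on the right are provided by the evolution of $Q$.

\begin{lemma}\label{lem:Q}
We have $\Box Q\le CWQ-C^{-1}\big(Q^2+W^{-1}|\nabla^2\mathring A|^2\big)$.
\end{lemma}

\begin{proof}
Write $B:=\nabla\mathring A$. Taking the traceless part of \eqref{eq:gradA} and using \eqref{eq:kato2}, we get
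\[\Box|B|^2\le-2|\nabla B|^2+CW^2Q.\]
The quotient rule reads
\[\Box\frac{|B|^2}{W}=\frac{\Box|B|^2+2|\nabla B|^2}{W}-\frac{|B|^2}{W^2}\Box W-\frac2W|N|^2,\qquad N:=\nabla B-\nabla\log W\otimes B.\]
Since $\Box W\ge QW$ by Lemma \ref{lem:W}, it follows that
\[\Box Q\le CWQ-Q^2-3W^{-1}|N|^2.\]
Finally, $|\nabla W|\le C|H||\nabla A|\le CWQ^{1/2}$ and $|B|^2\le WQ$, so
\[W^{-1}|\nabla B|^2\le2W^{-1}|N|^2+CQ^2.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:U}
There is a constant $C_0=C_0(n,c)$ such that for every $\eta\in(0,1]$ the function $U:=u+\eta Q$ satisfies
\[\Box U\le\big(2|h|^2+(1-\delta)Q\big)U+C_0\eta WQ-\frac{\eta}{C_0}U^2\]
on $M\times(0,T)$ in the barrier sense.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:u} and \ref{lem:Q}, and since $\eta\le1$,
\[\Box U\le\big(2|h|^2+(1-\delta)Q\big)U+C\eta WQ-\frac\eta C\big(Q^2+W^{-1}|\nabla^2\mathring A|^2+|H|^2|\hat A|^2\big).\]
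By Lemma \ref{lem:commutator} the last bracket is at least $C^{-1}(Q^2+u^2)$, and $Q^2+u^2\ge\frac12U^2$.
\end{proof}

\section{The maximum principle}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Enlarge $C_0$ so that $C_0\ge1$ and $|h|^2\le C_0W$. Given $\varepsilon\in(0,1]$, set
\[\eta:=\frac{\delta\varepsilon}{2C_0},\qquad\sigma:=\frac{\eta\varepsilon}{4C_0^2}=\frac{\delta\varepsilon^2}{8C_0^3},\qquad K:=1+\max_{M_0}\frac{u+Q}{\min\{1,W\}}.\]
We claim that on $M\times[0,T)$
\begin{equation}\label{eq:main}
U<\varphi(W),\qquad\text{where }\varphi(s):=\varepsilon s+Ks^{1-\sigma}.
\end{equation}
The function $\varphi$ is concave and satisfies $s\varphi'(s)\ge(1-\sigma)\varphi(s)$. So Lemma \ref{lem:W} gives
\[\Box\varphi(W)\ge\varphi'(W)\Box W\ge(1-\sigma)(2|h|^2+Q)\varphi(W).\]

By the choice of $K$, the claim holds at $t=0$. Suppose it first fails at a time $t_0>0$, at a point $p_0$. Let $\tilde U$ be the barrier for $U$ at $(p_0,t_0)$ given by Proposition \ref{prop:U}. Then $\tilde U\le\varphi(W)$ near $(p_0,t_0)$ for $t\le t_0$, with equality at $(p_0,t_0)$. Hence $\Box\varphi(W)\le\Box\tilde U$ at this point, which gives
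\[(\delta-\sigma)QU+\frac\eta{C_0}U^2\le C_0\eta WQ+2\sigma|h|^2U.\]
At the same point $U=\varphi(W)\ge\varepsilon W>0$. Thus $W\le U/\varepsilon$ and $|h|^2\le C_0U/\varepsilon$, and the right-hand side is at most
\[\frac\delta2QU+\frac{\eta}{2C_0}U^2.\]
Since $\sigma\le\delta/2$ and $U>0$, this is a contradiction, and \eqref{eq:main} is proved.

We have $\lambda_-^2+|\hat A|^2\le U$ and $W\le|H|^2$, so the theorem follows with $\gamma:=\delta/(8C_0^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We may take $c$ to be the midpoint of $\max_{M_0}|A|^2/|H|^2$ and $c_n$, with $a>0$ small. Then $\gamma$ and $K$ depend only on $n$ and $M_0$. We may also assume $\varepsilon\le1$. Apply Theorem \ref{thm:joint} with $\varepsilon^2/2$ in place of $\varepsilon$ and use Young's inequality on the lower-order term. This gives $\lambda_-^2\le\varepsilon^2|H|^2+C_\varepsilon^2$ with $C_\varepsilon=C_\varepsilon(n,\varepsilon,M_0)$, and hence $\lambda_1\ge-\varepsilon|H|-C_\varepsilon$.
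\end{proof}

\begin{remark}
The constant $K$ does not depend on $\varepsilon$, so at a point where $\log|H|\ge1$ we may choose $\varepsilon=(\log|H|)^{-1/3}$ in Theorem \ref{thm:joint}. This gives the explicit rate
\[\lambda_1\ge-\frac{C(n,M_0)\,|H|}{(\log|H|)^{1/6}}.\]
Our constants involve $\max_{M_0}|\nabla A|$, which the constants in \cite{LN} do not. The statement of Theorem \ref{thm:convex} allows this dependence.
\end{remark}

\begin{remark}
Theorem \ref{thm:joint} shows that $\hat A=0$ and $h\ge0$ on every smooth blow-up limit, wherever $H\ne0$. These are the two facts about such limits from which the description of type II singularities is derived in \cite[Section 5]{LN}. Taking $\varepsilon=1$ in \eqref{eq:main} also recovers a gradient estimate of the type proved in \cite{Nguyen}, namely $|\nabla A|^2\le C|H|^4+C'$ with $C'=C'(n,c,M_0)$.
\end{remark}

\end{document}
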